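# A short proof of the Kane–Sun classification of almost universal mixed sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kane and Sun determined when $ax^2+by^2+cT_z$, where $T_z=z(z+1)/2$, represents all sufficiently large integers. We give a short proof. It keeps their analytic input, the theorem of Duke and Schulze-Pillot. It replaces the tables of local spinor norms and the classification of spinor exceptions by a few explicit reflections and the factorization of one $2\times2$ Gram determinant. The same argument gives a single criterion that also covers $ax^2+bT_y+cT_z$ and $aT_x+bT_y+cT_z$.

## 1. Introduction

Throughout, $a,b,c$ are positive integers with $\gcd(a,b,c)=1$. We write $v_p(n)$ for the $p$-adic order of $n$, $n'$ for its odd part, and $\operatorname{sf}(n)$ for its squarefree part. A polynomial is

- *almost universal* if it represents all but finitely many positive integers;
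- *asymptotically universal* if the positive integers it misses have density zero;
- *locally universal* if, for every prime $p$, it represents every element of $\mathbb Z_p$ over $\mathbb Z_p$.

**Theorem 1** (Kane–Sun [KS, Theorems 1.1 and 1.6]). *Let $f=ax^2+by^2+cT_z$ with $v_2(a)\ge v_2(b)$.*

(i) *$f$ is asymptotically universal if and only if $-2bc$, $-2ac$, $-ab$ are squares of units modulo $a'$, $b'$, $c'$ respectively, and either $4\nmid c$, or $4\,\|\,c$ and $2\,\|\,ab$.*

(ii) *In that case, $f$ fails to be almost universal if and only if all of the following hold.*

1. *$4\nmid c$, $\ a'\equiv b'\pmod{2^{3-v_2(c)}}$, and*
$$2\mid a,\qquad 4\nmid b\Rightarrow v_2(a)\equiv c\ (\mathrm{mod}\ 2),\qquad 2\nmid bc\Rightarrow(8\mid a\text{ and }8\mid b-c).\tag{$*$}$$
2. *Every prime divisor of $\operatorname{sf}(a'b'c')$ is $1$ modulo $4$ if $v_2(a)\equiv v_2(b)\pmod 2$, and is $1$ or $3$ modulo $8$ otherwise.*
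3. *The equation $2^{3-v_2(c)}(ax^2+by^2)+c'z^2=\operatorname{sf}(a'b'c')$ has no integral solution.*

### Earlier proofs

Kane and Sun also treated $ax^2+bT_y+cT_z$ and $aT_x+bT_y+cT_z$, leaving some cases as a conjecture. Chan and Oh [CO] and Chan and Haensch [CH] settled these cases, using one lattice in place of a combination of theta series. Their method, which Haensch [H] extended to more general polynomials, is the simplest earlier one that I know.

The arguments of [KS, CO, CH] start from the theorem of Duke and Schulze-Pillot. They then work case by case through $2$-adic Jordan splittings, using three further results:

- the formulas of Earnest and Hsia [EH] for $2$-adic spinor norm groups;
- the classification of primitive spinor exceptions by Earnest, Hsia and Hung [EHH];
- Schulze-Pillot's results [SP] on the integers missed within an exceptional square class.

### What is new

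The proof below uses none of these three results and no Jordan splittings. It establishes one criterion for all three families at once.

Attach to $f$ a form $Q$, an integer $s$ and a lattice $L\subseteq\mathbb Z^3$ as follows.

| $f$ | $Q$ | $s$ | $L$ |
|---|---|---|---|
| $ax^2+by^2+cT_z$ | $8ax^2+8by^2+cz^2$ | $c$ | $\mathbb Z^3$ |
| $ax^2+bT_y+cT_z$ | $8ax^2+by^2+cz^2$ | $b+c$ | $y\equiv z\pmod 4$ |
| $aT_x+bT_y+cT_z$ | $ax^2+by^2+cz^2$ | $a+b+c$ | $x\equiv y\equiv z\pmod 4$ |

The *triangular coordinates* are those belonging to the triangular terms of $f$. Call a vector of $L$ *odd* or *even* according to their common parity. Let $d$ be the product of the three coefficients of $Q$, and put
$$\nu=v_2(s),\qquad t=2^\nu\operatorname{sf}(a'b'c'),\qquad \delta=\operatorname{sf}(dt)\in\{1,2\}.$$
Let $\chi(n)$ be the Hilbert symbol $(n,-\delta)_2$. Thus $\chi$ is multiplicative, $\chi(2)=1$, and for odd $n$,
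$$\chi(n)=1\iff\begin{cases}n\equiv1\pmod 4&\text{if }\delta=1,\\ n\equiv1,3\pmod 8&\text{if }\delta=2.\end{cases}$$
In particular $\chi(-1)=-1$, and $\chi(p)=\left(\frac{-\delta}{p}\right)$ for odd primes $p$.

**Theorem 2.** *A polynomial $f$ in any of the three families is asymptotically universal if and only if it is locally universal. In that case, it fails to be almost universal if and only if all of the following hold.*

- **(A)** *$\nu\le1$ and $t\equiv s\pmod 8$.*
- **(B)** *$\chi(p)=1$ for every odd prime $p\mid t$.*
- **(C)** *$\chi(Q(\mathbf w))=1$ for every even $\mathbf w\in L$ with $v_2(Q(\mathbf w))=\nu+2$.*
- **(D)** *$t\notin Q(L)$.*

Sections 2–4 prove Theorem 2. Section 5 obtains Theorem 1 by evaluating (C) modulo $8$. Section 6, which is not needed for Theorem 1, does the same for the other two families.

### Results used

Let $V$ be $\mathbb Q^3$ with the form $Q$, and let $B$ be the symmetric bilinear form with $B(\mathbf x,\mathbf x)=Q(\mathbf x)$. Write $V_p$ and $L_p$ for the completions. When $Q(\mathbf w)\ne0$, the reflection in $\mathbf w$ is
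$$\tau_{\mathbf w}(\mathbf x)=\mathbf x-\frac{2B(\mathbf w,\mathbf x)}{Q(\mathbf w)}\,\mathbf w .$$
The spinor norm $\theta$ is the homomorphism from isometries to square classes with $\theta(\tau_{\mathbf w})=Q(\mathbf w)$. If every completion $M_p$ of a lattice $M\subset V$ is the image of $L_p$ under a rotation of spinor norm $1$, then $M$ lies in the *spinor genus* of $L$. We need no more of the definition than this.

**Theorem DSP** (Duke–Schulze-Pillot [DSP, Corollary to Theorem 3]). *A positive definite integral ternary lattice represents every sufficiently large integer that is primitively represented by some lattice in its spinor genus.*

This is the only deep result used, and we share it with the earlier proofs. Some such input seems unavoidable. The single case $2x^2+5y^2+4T_z$ of Theorem 1 says that Ramanujan's form $x^2+y^2+10z^2$ represents all large odd numbers, which was first proved in [DSP]. Theorem DSP does not say which integers a spinor genus represents, and everything we need about that is proved below.

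We also use the theorems of Hasse–Minkowski, Witt and Dirichlet, Hilbert reciprocity, and three other textbook facts.

- **(F1)** [S, Ch. III, Theorem 4] Let $D<0$ be rational, and let $r_p\in\mathbb Q_p^\times$ for each prime $p$. Suppose the symbols $(r_p,D)_p$ are almost all $1$ and have product $1$. Then some rational $r>0$ has $(r,D)_p=(r_p,D)_p$ for all $p$.
- **(F2)** [O, 101:8] Every positive rational is the spinor norm of a rotation of $V$.
- **(F3)** [O, 81:14] Given a lattice on each $V_p$, equal to $L_p$ for almost all $p$, there is a lattice on $V$ with these completions.

### Sources of the ideas

Section 2 reproves local facts found in [KS, CO, CH]. Working with one lattice follows [CO, CH]. Defining it modulo $4$ rather than $2$ avoids a separate lattice when $4\,\|\,s$.

Section 3 extends a factoring trick known for particular forms, such as Kaplansky's argument in [J, Lemma 2.1]. The phenomenon it detects goes back to Jones and Pall [JP]. It has been explained through spinor genera [E] and is related to the Brauer–Manin obstruction [CX].

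Lemma 5 is essentially Kneser's necessary condition for a spinor exception [K]. We include its proof.

## 2. Local facts

If the triangular coordinates of $\mathbf x,\mathbf y\in L_2$ are congruent modulo $4$ to $j$ and $k$ respectively, then
$$Q(\mathbf x)\equiv sj^2\pmod 8,\qquad 2B(\mathbf x,\mathbf y)\equiv 2sjk\pmod 8.\tag{2.1}$$
We have $8T_z+1=(2z+1)^2$, and every odd number is $1$ modulo $4$ up to sign. So the values of $Q$ on odd vectors of $L$ are exactly the values of $8f+s$. The same holds over $\mathbb Z_2$. For odd $p$ we have $L_p=\mathbb Z_p^3$ and $Q(L_p)=8f(\mathbb Z_p^3)+s$.

**Lemma 3.** *Let $A_1,A_2,A_3$ be the coefficients of $Q$.*

(a) *For odd $p$, $f$ represents all of $\mathbb Z_p$ if and only if, whenever $p\mid A_i$ and $\{i,j,k\}=\{1,2,3\}$, the number $-A_jA_k$ is a nonzero square modulo $p$. In that case $L_p$ primitively represents every element of $\mathbb Z_p$, including $0$.*

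(b) *Let $e$ be the least $2$-adic order of a coefficient of a triangular term of $f$. Then $f$ represents all of $\mathbb Z_2$ if and only if either $e\le1$, or $f=ax^2+by^2+cT_z$ with $e=2$ and $2\,\|\,ab$.*

*Proof.* (a) Suppose $p\mid A_1$. If $p\mid A_2A_3$, then $Q$ has at most one nonzero term modulo $p$, so it misses a residue class. If $-A_2A_3$ is a nonresidue, then $p\mid Q(\mathbf x)$ forces $p\mid x_2,x_3$. Hence $Q(\mathbf x)/p\equiv(A_1/p)x_1^2\pmod p$, which again misses a class.

Conversely, assume the condition. Then $Q$ has a nonsingular zero $\mathbf u$ modulo $p$. This follows from the condition if $p\mid d$, and holds for every nondegenerate ternary form over $\mathbb F_p$. Choose $\mathbf y$ with $2B(\mathbf u,\mathbf y)\equiv1\pmod p$. As a polynomial in $\lambda$,
$$Q(\mathbf y+\lambda\mathbf u)\equiv Q(\mathbf y)+\lambda\pmod p,$$
so it takes every value in $\mathbb Z_p$ by Hensel's lemma. The vectors $\mathbf y+\lambda\mathbf u$ are primitive because $2B(\mathbf u,\mathbf y+\lambda\mathbf u)\equiv1\pmod p$.

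(b) By Hensel's lemma, $T_{2z}=2z^2+z$ takes every value in $\mathbb Z_2$. So the triangular terms together represent exactly $2^e\mathbb Z_2$, and we need the square terms to cover all classes modulo $2^e$. They do if $e\le1$, because $\gcd(a,b,c)=1$.

To cover all classes modulo $4$ we need two square terms with $0,a,b,a+b$ distinct modulo $4$, which means $2\,\|\,ab$. Then $ax^2+by^2$ takes at most $2\cdot3$ values modulo $8$, so $e\ge3$ is impossible. ∎

If $f$ is not locally universal, then by compactness it misses a residue class modulo some prime power, so it is not asymptotically universal. **From now on we assume that $f$ is locally universal.** In particular $a',b',c'$ are pairwise coprime.

**Lemma 4.**

(a) *$V_p$ is isotropic for odd $p$, $V_2$ is anisotropic, and $\nu\le2$.*

(b) *Every integer $N\equiv s\pmod 8$ is primitively represented by every $L_p$.*

(c) *Every $\mathbf x\in L$ with $Q(\mathbf x)\equiv s\pmod 8$ is odd. Hence $f$ represents $n$ if and only if $8n+s\in Q(L)$.*

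*Proof.* The statements about odd $p$ follow from Lemma 3(a). Since $V$ is definite, Hilbert reciprocity then shows that $V_2$ is anisotropic. The odd vectors of $L_2$ are primitive and represent all of $s+8\mathbb Z_2$. This gives (b). It also gives $8\nmid s$, since no nonzero vector of $V_2$ represents $0$. Now (c) follows from (2.1), because $sj^2\not\equiv s\pmod 8$ for even $j$. ∎

## 3. Conditions (A)–(D) give infinitely many exceptions

Assume (A)–(D), and suppose that $f$ is almost universal. Choose large primes $p,q\nmid 2d$ with $\chi(p)=-1$ and $\chi(q)=1$. By (A), both $tp^2$ and $tq^2$ are congruent to $s$ modulo $8$. So Lemma 4(c) gives odd vectors $\mathbf u,\mathbf v\in L$ with
$$Q(\mathbf u)=tp^2,\qquad Q(\mathbf v)=tq^2.$$
Their Gram determinant factors:
$$G=Q(\mathbf u)Q(\mathbf v)-B(\mathbf u,\mathbf v)^2=m_+m_-,\qquad m_\pm=tpq\pm B(\mathbf u,\mathbf v).$$

**Step 1: the integers $m_\pm$ are positive and prime to $p$.** By (D), $\mathbf u\not\equiv\mathbf 0\pmod p$, since otherwise $\mathbf u/p\in L$ would represent $t$. As $Q(\mathbf u)\equiv0\not\equiv Q(\mathbf v)\pmod p$, the vectors $\mathbf u,\mathbf v$ extend to a basis $\mathbf u,\mathbf v,\mathbf y$ of $\mathbb F_p^3$. The Gram determinant of this basis is $d$ times a nonzero square.

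If $p\mid B(\mathbf u,\mathbf v)$, this determinant equals $-tq^2B(\mathbf u,\mathbf y)^2$. Then $-dt$, and hence $-\delta$, is a square modulo $p$, contrary to $\chi(p)=-1$. So $p\nmid m_\pm$. Both $m_\pm$ are nonnegative by the Cauchy–Schwarz inequality, and therefore positive.

**Step 2: $\chi(m_+)=\chi(m_-)=1$.** Orthogonalize $\mathbf u,\mathbf v$ and complete them to an orthogonal basis of $V$. Since $d$ is $\delta t$ times a square, $Q$ is rationally equivalent to
$$t\bigl(x^2+G(y^2+\delta z^2)\bigr).\tag{3.1}$$
Let $\ell$ be a prime with $\chi(\ell)=-1$. It is odd, so (3.1) has a nontrivial zero over $\mathbb Q_\ell$. Scale the zero so that $(y,z)$ is primitive in $\mathbb Z_\ell^2$. Then $y^2+\delta z^2$ is a unit, so $v_\ell(G)=2v_\ell(x)$ is even.

The prime $\ell$ cannot divide both $m_+$ and $m_-$. If it did, it would divide their sum $2tpq$. Then (B) and $\chi(q)=1$ would give $\ell=p$, contrary to Step 1. Thus every such $\ell$ occurs to an even power in each of $m_\pm$, which proves the claim.

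**Step 3: contradiction.** The vectors $\mathbf w_\pm=q\mathbf u\pm p\mathbf v$ are even, and $Q(\mathbf w_\pm)=2pq\,m_\pm$. By Step 2,
$$\chi(Q(\mathbf w_+))=\chi(Q(\mathbf w_-))=-1.$$
By (2.1) and $\nu\le1$, both $Q(\mathbf w_\pm)$ are divisible by $2^{\nu+2}$. Their sum $4tp^2q^2$ has $2$-adic order exactly $\nu+2$, so one of them does too. This contradicts (C). ∎

## 4. One large exception forces (A)–(D)

Call $\mathbf w\in L_p$ a *root* if $Q(\mathbf w)$ is nonzero and divides $2B(\mathbf w,\mathbf x)$ for all $\mathbf x\in L_p$. Then $-\tau_{\mathbf w}$ is a rotation preserving $L_p$. Its spinor norm is $d\,Q(\mathbf w)$, because $-1$ is the product of the three coordinate reflections.

**Lemma 5.** *Let $N>0$ be primitively represented by every $L_p$. Suppose that $(d\,Q(\mathbf w),-dN)_\ell=-1$ for some prime $\ell$ and some root $\mathbf w\in L_\ell$. Then $N$ is primitively represented by a lattice in the spinor genus of $L$.*

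*Proof.* By Hasse–Minkowski there is $\mathbf v\in V$ with $Q(\mathbf v)=N$. By Witt's theorem there are isometries $g_p$ of $V_p$, almost all the identity, such that
$$g_p\mathbf v\text{ is a primitive vector of }L_p\text{ for every }p.\tag{4.1}$$
Replacing $g_p$ by $-g_p$ where necessary, we may take them to be rotations. Put $\varepsilon_p=(\theta(g_p),-dN)_p$. We make three adjustments, each preserving (4.1).

First, replace $g_\ell$ by $-\tau_{\mathbf w}g_\ell$ if necessary, so that $\prod_p\varepsilon_p=1$.

Second, (F1) and (F2) give a rotation $\rho$ of $V$ with $(\theta(\rho),-dN)_p=\varepsilon_p$ for all $p$. Replace $\mathbf v$ by $\rho^{-1}\mathbf v$ and each $g_p$ by $g_p\rho$. Now every $\varepsilon_p$ is $1$. That is, $\theta(g_p)$ has the form $x^2+dNy^2$ over $\mathbb Q_p$.

Third, in suitable coordinates the form on the plane $\mathbf v^\perp$ is a multiple of $x^2+dNy^2$. The product $h_p$ of the reflections in the vectors $(1,0)$ and $(x,y)$ of this plane fixes $\mathbf v$ and has spinor norm $\theta(g_p)$. Replace $g_p$ by $g_ph_p$. Now every $\theta(g_p)$ is $1$.

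For almost all $p$, the vector $\mathbf v$ is itself primitive in $L_p$, and for these $p$ we reset $g_p=1$. By (F3) there is a lattice with completions $g_p^{-1}L_p$. It lies in the spinor genus of $L$ and contains $\mathbf v$ primitively. ∎

Now let $n$ be a sufficiently large integer not represented by $f$, and put $N=8n+s$. By Lemma 4, Lemma 5 and Theorem DSP,
$$(d\,Q(\mathbf w),-dN)_p=1\quad\text{for every prime }p\text{ and every root }\mathbf w\in L_p.\tag{4.2}$$

**Odd primes.** By Lemma 3(a), every unit of $\mathbb Z_p$ equals $Q(\mathbf w)$ for some $\mathbf w\in L_p$, and such a vector is a root. So (4.2) gives
$$(d,-dN)_p=1,\qquad(\eta,-dN)_p=1\quad\text{for all }\eta\in\mathbb Z_p^\times.$$
The second relation says that $v_p(dN)$ is even. Also $v_2(N)=\nu$, because $\nu\le2$. Therefore
$$N=tm^2\quad\text{for an odd integer }m.\tag{4.3}$$
This gives $t\equiv s\pmod 8$. It also gives (D), since $N\notin Q(L)$.

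By (4.3) we may replace $-dN$ by $-\delta$ in all the Hilbert symbols. For odd $p\mid t$ the order $v_p(d)$ is odd, so $(d,-\delta)_p=1$ says that $\chi(p)=1$. This is (B).

**The prime 2.** By (B), $\chi(d)=\chi(\delta t)=1$. So (4.2) says that $\chi(Q(\mathbf w))=1$ for every root $\mathbf w\in L_2$.

If $\nu=2$, then $L_2$ contains a vector with $Q(\mathbf w)=-4$, by Lemma 4(b). It is a root by (2.1), but $\chi(-4)=-1$. Hence $\nu\le1$, which completes (A).

Finally, (2.1) shows that every even $\mathbf w$ with $v_2(Q(\mathbf w))=\nu+2$ is a root. This gives (C).

Thus (A)–(D) hold whenever $f$ is not almost universal. By (4.3), $f$ misses only $O(\sqrt X)$ positive integers up to $X$, so it is asymptotically universal in every case. Theorem 2 is proved. ∎

## 5. Proof of Theorem 1

Part (i) follows from Theorem 2 and Lemma 3.

For (ii), we have $s=c$ and $d=64abc$. So $\delta=1$ exactly when $v_2(a)\equiv v_2(b)\pmod2$. Hence (B) is condition 2, and (D) is condition 3 after division by $2^\nu$. Since $\operatorname{sf}(a'b'c')\equiv a'b'c'\pmod 8$, condition (A) says that $4\nmid c$ and $a'\equiv b'\pmod{2^{3-\nu}}$.

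It remains to show that (C) is equivalent to $(*)$ when (A) and (B) hold. As $a',b',c'$ are pairwise coprime, (B) gives
$$\chi(a)=\chi(b)=\chi(c)=1.\tag{5.1}$$
On even vectors we have $Q(x,y,2z)=4(2ax^2+2by^2+cz^2)$. Note also that if $\delta=2$, then $\chi(n+4)=-\chi(n)$ for odd $n$.

**Suppose $c$ is odd.** Reducing modulo $8$, condition (C) says that $\chi$ equals $1$ at $c+2a$, $c+2b$ and $c+2a+2b$.

- If $\delta=1$, this means that $a$ and $b$ are even. So does $(*)$, since $v_2(a)$ and $v_2(b)$ have the same parity.
- If $\delta=2$, then $v_2(a)>v_2(b)$, so $a$ is even. Thus (C) means that $4\mid a$ and $\chi(c+2b)=1$. By (5.1), this means that $4\mid a$ and either $4\mid b$ or $b\equiv c\pmod 8$. So does $(*)$, since $v_2(a)$ and $v_2(b)$ have opposite parity.

**Suppose $2\,\|\,c$.** Then $b$ is odd, and $(*)$ says that $\delta=1$ and $4\mid a$. Condition (C) says that $\chi$ equals $1$ on all odd values of $ax^2+by^2+c'z^2$.

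If $\delta=2$, the value $b+4c'$ violates (C). If $\delta=1$, then $v_2(a)$ is even and $a'\equiv b\equiv c'\equiv1\pmod4$. For odd $a$, the value $a+b+c'$ violates (C). For $4\mid a$, every odd value is $1$ modulo $4$, so (C) holds. ∎

## 6. The other two families

For these families, (A), (B) and (D) together are conditions (1)–(3) of [KS, Theorems 1.13 and 1.17]. We now evaluate (C). With Theorem 2 and Lemma 3, this reproves [KS, Theorems 1.2, 1.3, 1.13 and 1.17]. It also reproves [KS, Conjecture 1.19], first established in [CO, CH].

**Proposition 6.** *Let $f$ be locally universal and satisfy* (A) *and* (B). *Put $\alpha=v_2(a)$ and $\beta=v_2(b)$.*

(i) *For $f=ax^2+bT_y+cT_z$ with $\beta\ge v_2(c)$, condition* (C) *is equivalent to*
$$\begin{cases}\alpha-\beta\in\{2,4,6,\dots\}&\text{if }\beta\le1,\\ \alpha\text{ odd}&\text{if }\beta=2,\\ 4\mid a\text{ or }2\mid c&\text{if }\beta\in\{3,5,\dots\},\\ 2\mid a\text{ or }a\equiv c\ (\mathrm{mod}\ 8)&\text{if }\beta\in\{4,6,\dots\}.\end{cases}$$

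(ii) *For $f=aT_x+bT_y+cT_z$, condition* (C) *holds if and only if $s$ is odd or $\delta=1$. When $\alpha\ge\beta\ge v_2(c)=0$, this is equivalent to*
$$\beta\le1\Rightarrow\alpha-\beta\in\{3,5,\dots\},\qquad \beta=2\Rightarrow\alpha\text{ even}.\tag{6.1}$$

*Proof.* Equation (5.1) still holds. If $s$ is odd or $\delta=1$, then (A) and (B) show that $\chi$ equals $1$ on $s+8\mathbb Z$.

If $s$ is even, then (C) forces $\delta=1$. Indeed, $f$ takes both even and odd values, so there are odd vectors with $Q\equiv s$ and with $Q\equiv s+8\pmod{16}$. Applying (C) to their doubles gives $\chi(s/2)=\chi(s/2+4)$.

(i) The values of $Q/4$ on even vectors are $R=2ax^2+by^2+cz^2$ with $y\equiv z\pmod2$.

*Suppose $b$ and $c$ are odd.* Then $\delta=1$ means that $\alpha$ is even, and we may assume this. If $a$ is odd, the value $R/2=a+2b$ violates (C). If $4\mid a$, then $v_2(R)=1$ implies $R\equiv s\pmod 8$, so (C) holds.

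*Suppose $b$ and $c$ are even.* Then $a$ is odd, $2\,\|\,c$ and $\beta\ge2$. Here $\delta=1$ means that $\beta$ is odd. In that case every odd value of $R/2$ is congruent to $a$ or $s/2$, hence to $1$, modulo $4$. So (C) holds exactly when $\beta$ is odd, as claimed.

*Suppose $b$ is even and $c$ is odd.* The odd values of $R$ are $s$ and $s+2a$ modulo $8$, so (C) says that $\chi(s+2a)=1$. Here $\delta=1$ means that $\alpha+\beta$ is odd. Hence (C) holds exactly in the following cases:

- $\alpha\ge2$;
- $\alpha=1$ and $\beta$ is even;
- $\alpha=0$, $\beta$ is even, and $a\equiv s\pmod8$.

For $\beta\ge3$ this is the claim, since $s\equiv c\pmod 8$. The equality $\chi(c)=\chi(b+c)$ forces $\delta=2$ if $\beta=1$, and $\delta=1$ if $\beta=2$. In both cases $\alpha$ is odd, and the claim follows again.

(ii) The values of $Q/4$ on even vectors are either multiples of $4$, which play no part in (C), or congruent to $s$ modulo $8$. With the opening remarks, this proves the first assertion.

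Suppose $s$ is even. Then $\beta=0$, and $\delta=1$ means that $\alpha$ is odd. In that case $b+c\equiv2\equiv s\pmod4$, so $\alpha\ge3$. Thus (C) is equivalent to (6.1).

Suppose $s$ is odd. We must show that (6.1) holds. If $a$ and $b$ were odd, we would have $\delta=1$ and $s\equiv3\pmod4$, contrary to $\chi(s)=1$. So both are even.

The vectors $(1,1,1)$ and $(1,0,0)$ have Gram determinant $G=a(b+c)$, and $Q(1,1,1)=s$ is $t$ times a $2$-adic square. So $Q$ has the shape (3.1) over $\mathbb Q_2$. Since $V_2$ is anisotropic, $\chi(-G)=-1$, which gives $\chi(b+c)=1$. Likewise $\chi(a+c)=1$.

Comparing with $\chi(c)=1$, we find that $\alpha,\beta\ne1$ if $\delta=1$, and $\alpha,\beta\ne2$ if $\delta=2$. Since $\delta=1$ exactly when $\alpha\equiv\beta\pmod2$, (6.1) follows. ∎
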